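\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.73,0.77}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\ve}{\varepsilon}
\newcommand{\bs}{\bar\sigma}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}

\title{An elementary proof of density estimates and short-time asymptotics
for a chain of SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
A Brownian motion drives the first of $n$ coupled differential equations in
$\R^d$, and a weak H\"ormander condition is assumed at the starting point only.
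Pigato used Malliavin calculus to obtain multi-scale upper bounds for all
derivatives of the density of the solution, together with its Gaussian
short-time limit. We give a short proof of both results which needs neither
Malliavin calculus nor any hypoellipticity theorem. We correct the limiting
Gaussian finitely many times, and control the error by an energy inequality
that holds however degenerate the diffusion is. The proof also shows that
linear growth of the coefficients is enough for the log-normal bound.

\smallskip\noindent
{\small{\em AMS Classification\/}: 60H10, 60J60, 35K65, 35K08}

\section{Introduction}

Let $W$ be a Brownian motion in $\R^d$, and let $X=(X^1,\dots,X^n)$, with each
$X^j$ in $\R^d$, start from a point $\xi\in\R^{nd}$ and solve
\begin{equation}\label{system}
\begin{split}
dX^1_t&=B_1(t,X_t)\,dt+\sigma(t,X_t)\circ dW_t,\\
dX^j_t&=B_j(t,X^{j-1}_t,\dots,X^n_t)\,dt,\qquad j=2,\dots,n.
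\end{split}
\end{equation}
The noise reaches $X^j$ after $j-1$ integrations in time. One therefore expects
$X^j_t$ to fluctuate at scale $t^{j-1/2}$ around the solution $\theta^j_t$ of
the noiseless system, and the vector $\chi_t$ with components
$t^{1/2-j}(X^j_t-\theta^j_t)$ to be regular uniformly in $t$. Pigato
\cite{Pigato} made this precise for smooth coefficients that are non-degenerate
at the single point $(0,\xi)$. His main theorem bounds the density of $X_t$ and
all its derivatives at these scales. His second theorem identifies the limit as
$t\downarrow0$.

Here we deduce both theorems from one statement, Proposition \ref{prop:main}:
the density of $\chi_t$ is within $C\sqrt t$ of a fixed Gaussian density
$\gamma$, and the same holds for each derivative. The reason is a comparison of
two powers of time. By correcting $\gamma$ repeatedly, we solve the
Fokker--Planck equation of $\chi$ up to an error of size $t^{m/2}$, with $m$ as
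large as we like. On the other hand, in a given Sobolev norm, an error made at
time $s$ has grown at time $t$ by at most a factor $(t/s)^K$, where $K$ does not
depend on $m$. We choose $m>2K$. Decay in space then follows from a tail bound
and Taylor's formula.

\medskip\noindent
{\bf\textit{Density estimates for chains of SDEs.}}
Under a uniform H\"ormander condition, Delarue and Menozzi \cite{DM} proved
two-sided Gaussian bounds for \eqref{system} by a parametrix method. The
centering and scaling used here are theirs, as in \cite{Pigato}. For $n=2$,
heat kernel and gradient bounds with rough coefficients are given in
\cite{CMPZ}, again under uniform non-degeneracy. For derivatives of every order
under a condition at one point, the only earlier proof we know is that of
\cite{Pigato}.

\medskip\noindent
{\bf\textit{Origin of the method.}}
The ingredients are classical. Approximate heat kernels of high order go back
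to Minakshisundaram and Pleijel \cite{MP}. Their comparison with the true
kernel through Duhamel's formula and Sobolev norms is presented in
\cite[Chapter 7]{Roe}. Removing the error one order at a time by solving a
rescaled model problem is the scheme of Melrose's heat calculus
\cite[Chapter 7]{Melrose}. Energy inequalities for degenerate parabolic
equations belong to the theory of Oleinik and Radkevich \cite{OR}.

For hypoelliptic operators, Duhamel expansions around a model operator appear
in \cite{Paoli,PPP,CHT,Perruchaud}. The closest argument is that of Alphonse,
Bouclet and L\'eautaud \cite{ABL}, who obtain smoothing estimates of all orders
for the kinetic Fokker--Planck semigroup from a finite Fourier integral
parametrix and its Duhamel remainder. A balance between approximation and
growth of Sobolev norms also underlies \cite{BC19}. Our contribution is to
observe that, in the variable $\chi_t$, this scheme takes a few lines in the
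Schwartz space and requires non-degeneracy at one point only.

\medskip\noindent
{\bf\textit{Plan of the paper.}}
Section \ref{sec:setting} contains the statements and a comparison with
\cite{Pigato}. The upper bounds are proved in Section \ref{sec:upper} and the
asymptotics in Section \ref{sec:short}. Appendix \ref{app} lists the textbook
facts that we use.

\section{Setting and results}\label{sec:setting}

Put $N=nd$ and write $x=(x_1,\dots,x_n)\in\R^N$ with $x_j\in\R^d$. Let
$B=(B_1,\dots,B_n)$, and let $\bs$ be the $N\times d$ matrix whose first block
is $\sigma$ and whose other blocks vanish. Columns are denoted by $\sigma^i$,
$\bs^i$. Then \eqref{system} reads
\[
dX_t=B(t,X_t)\,dt+\bs(t,X_t)\circ dW_t,\qquad X_0=\xi,\qquad t\in[0,T],
\]
in the Stratonovich sense. With $J$ denoting Jacobian matrices in space, the
chain structure is the condition
\begin{equation}\label{chain}
J_{x_l}B_j=0\qquad\text{for }l<j-1 .
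\end{equation}
A multi-index is a list $\alpha=(\alpha_1,\dots,\alpha_k)\in\{1,\dots,N\}^k$ of
length $|\alpha|=k\ge0$, and $\partial^\alpha$ is the corresponding derivative.
The degree of $\alpha$ is $g(\alpha)=\sum_i(2\lfloor(\alpha_i-1)/d\rfloor+1)$.
We set
\[
A_1=\sigma(0,\xi),\qquad A_j=J_{x_{j-1}}B_j(0,\xi)\,A_{j-1},\quad j=2,\dots,n.
\]

\medskip\noindent
{\bf\textit{Hypotheses.}}
The coefficients are $C^\infty$ on $[0,T]\times\R^N$. The following conditions
are those of \cite{Pigato}.
\begin{itemize}
\item[$(H_1)$] The smallest singular value $\lambda$ of $A_n$ is positive.
\item[$(H_2)$] A constant $\kappa$ bounds $|\xi|$, $|B(0,\xi)|$ and, for
$|\alpha|\ge1$, the functions $\partial_x^\alpha B$,
$\partial_t\partial_x^\alpha B$, $\partial_x^\alpha\sigma^i$,
$\partial_t\partial_x^\alpha\sigma^i$ on $[0,T]\times\R^N$.
\item[$(H_2')$] In addition to $(H_2)$, the columns $\sigma^i$ are bounded by
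$\kappa$.
\item[$(H_2'')$] In addition to $(H_2)$, $B_1=\diag(x_1)\mu_1$ and
$\sigma=\diag(x_1)v$, with $\mu_1$ and $v$ smooth and bounded by $\kappa$.
\end{itemize}
We always take $\kappa$ so large that also
\begin{equation}\label{kappa}
|\sigma(0,\xi)|+\sup_{t\le T}
\big(|\partial_tB(t,\xi)|+|\partial_t\sigma(t,\xi)|\big)\le\kappa .
\end{equation}
The left side is finite by smoothness, so this excludes no coefficients.
Constants $C$ may change from line to line. They depend only on
$n,d,\lambda,\kappa,T$ and on the orders and exponents in the estimate at hand.
\begin{itemize}
\item[$(D_1)$] $G$ is the block-diagonal matrix with blocks
$(j-\frac12)\Id_d$, $j=1,\dots,n$. The scale matrix $\cT_t=t^G$ has blocks
$t^{j-1/2}\Id_d$ and determinant $t^{n^2d/2}$. We put $\cT_0=0$.
\item[$(D_2)$] $\theta$ solves $\dot\theta_t=B(t,\theta_t)$, $\theta_0=\xi$.
\end{itemize}

\begin{theorem}[cf.\ {\cite[Theorem 2.1]{Pigato}}]\label{thm:upper}
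Assume $(H_1)$ and $(H_2)$. For $t\in(0,T]$, $X_t$ has a $C^\infty$ density
$p_t(\xi,\cdot)$. The following bounds hold for every multi-index $\alpha$,
including the empty one, and all $t\in(0,T]$, $y\in\R^N$, with
$z=\cT_t^{-1}(y-\theta_t)$.

\noindent(i) For every $p>2$,
\[
|\partial_y^\alpha p_t(\xi,y)|\le
\frac{1}{t^{(g(\alpha)+n^2d)/2}}\,\frac{C_{\alpha,p}}{1+|z|^p}.
\]
(ii) Under $(H_2')$,
\[
|\partial_y^\alpha p_t(\xi,y)|\le
\frac{C_\alpha}{t^{(g(\alpha)+n^2d)/2}}\exp\Big(-\frac{|z|^2}{C_\alpha}\Big).
\]
(iii) With no further hypothesis, and so in particular under $(H_2'')$,
\[
|\partial_y^\alpha p_t(\xi,y)|\le
\frac{C_\alpha}{t^{(g(\alpha)+n^2d)/2}}
\exp\Big(-\frac{\log^2(1+\sqrt t\,|z|)}{C_\alpha t}\Big).
\]
\end{theorem}

The short-time limit is described by the following objects.
\begin{itemize}
\item[$(D_3)$] $A$ is block-diagonal with blocks $A_1,\dots,A_n$. Since $A_n$
is $A_j$ multiplied by a matrix of norm at most $C$, $(H_1)$ gives
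$|A|+|A^{-1}|\le C$.
\item[$(D_4)$] $Q$ has blocks
$Q_{l,j}=\Id_d/\big((l+j-1)(l-1)!(j-1)!\big)$. It is positive definite,
because the scalar factors form the Gram matrix of the functions
$r^{j-1}/(j-1)!$ in $L^2(0,1)$. The centered Gaussian density with covariance
$\Sigma=AQA^T$ is
\[
\gamma(z)=\frac{e^{-z^T\Sigma^{-1}z/2}}{q_n^d\,|\det A|},\qquad
q_n=(2\pi)^{n/2}(\det Q)^{1/(2d)} .
\]
\end{itemize}

\begin{theorem}[cf.\ {\cite[Theorem 2.2]{Pigato}}]\label{thm:short}
Assume $(H_1)$ and $(H_2)$. For every $\alpha$, $t\in(0,T]$ and $z\in\R^N$,
\begin{equation}\label{rate}
\big|t^{(g(\alpha)+n^2d)/2}(\partial^\alpha_yp_t)(\xi,\theta_t+\cT_tz)
-\partial^\alpha\gamma(z)\big|\le C_\alpha\sqrt t .
\end{equation}
In particular, if $\cT_t^{-1}(y_t-\theta_t)\to\bar y$ as $t\downarrow0$, then
\begin{align*}
t^{n^2d/2}p_t(\xi,y_t)&\to\gamma(\bar y),\\
t^{n^2d/2}\,\cT_t\nabla_yp_t(\xi,y_t)&\to-\gamma(\bar y)\,\Sigma^{-1}\bar y,\\
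t^{n^2d/2}\,\cT_t\nabla^2_yp_t(\xi,y_t)\cT_t&\to
\gamma(\bar y)\big(\Sigma^{-1}\bar y\bar y^T\Sigma^{-1}-\Sigma^{-1}\big).
\end{align*}
\end{theorem}

\subsection{Comments and comparison with the original proof}

Our formulation corrects that of \cite{Pigato} at three points.

First, the log-normal bound is written there with $\log^2(\sqrt t|z|)$ in place
of $\log^2(1+\sqrt t|z|)$. That form cannot hold for all $y$. Letting $z\to0$,
it would give $p_t(\xi,\theta_t)=0$, whereas
$t^{n^2d/2}p_t(\xi,\theta_t)\to\gamma(0)>0$. Part (iii) implies it for
$\sqrt t|z|\ge1$, and also on any region $\sqrt t|z|\ge c>0$ with a constant
depending on $c$.

Second, some convention like \eqref{kappa} is needed if the constants are to
depend on the coefficients only through $\lambda$ and $\kappa$. For $n=d=1$,
$\xi=0$, $B=0$ and $\sigma=e^{-ct}$ with $c>0$, conditions $(H_1)$ and $(H_2')$
hold with $\lambda=\kappa=1$, while $p_1(0,0)\ge\sqrt{c/\pi}$.

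Third, the limit of the gradient has a minus sign, which appears in the proof
in \cite{Pigato} but not in the statement.

The proof in \cite{Pigato} estimates the Malliavin--Sobolev norms of $\chi_t$,
computes iterated Lie brackets, and bounds the inverse moments of the Malliavin
matrix by an iterated It\^o expansion and a stopping time argument. It then
applies the density estimates of \cite{BC14}. The asymptotics need a further
stochastic Taylor expansion in Malliavin--Sobolev norms. None of these steps is
used below. Condition $(H_1)$ enters only through the invertibility of the
deterministic matrix $\Sigma$.

Under $(H_2)$ the It\^o drift need not be globally Lipschitz, as
$\sigma(x)=x+\cos x$ shows, so the usual moment bounds for derivatives of the
flow do not apply directly. This causes no difficulty here, because the energy
inequality involves only the Stratonovich vector fields.

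\section{Upper bounds for the density and its derivatives}\label{sec:upper}

We assume $(H_1)$ and $(H_2)$ throughout. We write $\langle\cdot,\cdot\rangle$
and $\|\cdot\|$ for the scalar product and norm of $L^2(\R^N)$, a star for
formal adjoints, and $\cS$ for the Schwartz space. For a family $(f_t)$ in
$\cS$, the notation $f_t=O(t^\nu)$ means that each Schwartz seminorm of $f_t$
is at most $Ct^\nu$ on all of $(0,T]$. Vector fields are identified with first
order differential operators.

Set $\chi_t=\cT_t^{-1}(X_t-\theta_t)$. Since $\cT_t^{-1}\bs=t^{-1/2}\bs$, for
$t>0$ we have
\begin{equation}\label{chi}
d\chi_t=\frac1tV_0(t,\chi_t)\,dt
+\frac1{\sqrt t}\sum_{i=1}^dV_i(t,\chi_t)\circ dW^i_t,
\end{equation}
where
\[
V_0(t,z)=t\cT_t^{-1}\big(B(t,\theta_t+\cT_tz)-B(t,\theta_t)\big)-Gz,\qquad
V_i(t,z)=\bs^i(t,\theta_t+\cT_tz).
\]
Let $M$ be the matrix whose only nonzero blocks are
$M_{j,j-1}=J_{x_{j-1}}B_j(0,\xi)$, $j=2,\dots,n$. At $t=0$ we define
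$V_0(0,z)=(M-G)z$ and $V_i(0,z)=\bs^i(0,\xi)$. For $t\in[0,T]$ put
\[
L_t=V_0(t,\cdot)+\frac12\sum_{i=1}^dV_i(t,\cdot)^2 .
\]
The generator of \eqref{chi} is $t^{-1}L_t$, so its Fokker--Planck equation is
$(t\partial_t-L_t^*)u_t=0$.

\begin{lemma}\label{lem:fields}
For $0\le i\le d$, $|\alpha|\ge1$, $t\in(0,T]$ and $z\in\R^N$, we have
$|V_i(t,0)|+|\partial_z^\alpha V_i(t,z)|\le C$. Moreover, if $w_t=O(t^\nu)$,
then $(L_t^*-L_0^*)w_t=O(t^{\nu+1/2})$.
\end{lemma}

\begin{proof}
Put $x=\theta_t+\cT_tz$. We have $|\cT_t|\le C\sqrt t$ and, by Gronwall's
lemma, $|\theta_t-\xi|\le Ct$. If $F$ is a column $\bs^i$ or a block
$J_{x_l}B_j$, then $(H_2)$ and \eqref{kappa} give
\begin{equation}\label{F}
|F(t,x)-F(0,\xi)|\le C\sqrt t\,(1+|z|),\qquad
|\partial_z^\alpha [F(t,x)]|\le C\sqrt t\quad(|\alpha|\ge1).
\end{equation}
Next, $JV_0(t,z)+G=t\cT_t^{-1}JB(t,x)\cT_t$, and
\begin{equation}\label{blocks}
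\big(t\cT_t^{-1}\,JB\;\cT_t\big)_{j,l}=t^{\,l-j+1}J_{x_l}B_j .
\end{equation}
By \eqref{chain}, no negative power of $t$ occurs. Together with \eqref{F} and
$V_0(t,0)=0$, this proves the first assertion.

The blocks \eqref{blocks} with $l\ge j$ carry a factor $t$, and those with
$l=j-1$ are compared with the blocks of $M$ by \eqref{F}. Hence
\[
\big|\partial_z^\alpha\big(V_i(t,z)-V_i(0,z)\big)\big|\le C\sqrt t\,(1+|z|)^2,
\qquad 0\le i\le d,\quad|\alpha|\ge0,
\]
where for $i=0$, $|\alpha|=0$ we integrate the Jacobian from $0$ to $z$. So the
coefficients of $L_t^*-L_0^*$, and each of their derivatives, are bounded by
$C\sqrt t(1+|z|)^3$. This gives the second assertion.
\end{proof}

We now solve the Fokker--Planck equation up to an error of arbitrarily high
order.

\begin{lemma}\label{lem:approx}
For each integer $m\ge1$ there is a $C^1$ curve $u:(0,T]\to\cS$ such that
\[
u_t-\gamma=O(t^{1/2}),\qquad (t\partial_t-L_t^*)u_t=O(t^{m/2}).
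\]
\end{lemma}

\begin{proof}
Consider the linear equation $dY_t=MY_t\,dt+\bs(0,\xi)\,dW_t$. Since
$t\cT_t^{-1}M\cT_t=M$, the process $\cT_t^{-1}Y_t$ has generator $t^{-1}L_0$.
The $j$th block of $e^{rM}\bs(0,\xi)$ is $A_jr^{j-1}/(j-1)!$, so the Gaussian
vector $Y_t-e^{(t-s)M}Y_s$ has covariance $\cT_{t-s}\Sigma\cT_{t-s}$. If
$Y_0=0$, then $\cT_t^{-1}Y_t$ has density $\gamma$ for every $t>0$, whence
$L_0^*\gamma=0$. In general, with $\rho=s/t\in(0,1]$,
\[
\cT_t^{-1}Y_t=E_\rho\,\cT_s^{-1}Y_s+\cT_{1-\rho}\Gamma,\qquad
E_\rho=e^{(1-\rho)M}\cT_\rho,
\]
where $\Gamma$ has density $\gamma$ and is independent of $Y_s$. Thus a density
$f$ at time $s$ becomes $S_{s/t}f$ at time $t$, where $S_\rho$ is given on
Fourier transforms by
\begin{equation}\label{S}
\widehat{S_\rho f}(\eta)=\hat f(E_\rho^T\eta)\,\hat\gamma(\cT_{1-\rho}\eta).
\end{equation}
This formula defines a continuous map $(\rho,f)\mapsto S_\rho f$ from
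$(0,1]\times\cS$ to $\cS$, with $S_1f=f$. By It\^o's formula,
$t\partial_tS_{s/t}f=L_0^*S_{s/t}f$ in the sense of distributions. The right
side is continuous in $\cS$, so the equation holds in $\cS$.

Each seminorm of $S_\rho f$ is at most $C$ times a seminorm of $f$,
\emph{uniformly in $\rho\in(0,1]$}. Indeed, let $f$ range over a bounded subset
of $\cS$. Every derivative of either factor in \eqref{S} is uniformly bounded.
For $\rho\ge1/2$ the matrix $E_\rho^{-1}$ is bounded, so the first factor is
bounded in $\cS$. For $\rho\le1/2$ the matrix $\cT_{1-\rho}^{-1}$ is bounded,
so the second factor is bounded in $\cS$.

We argue by induction on $m$. For $m=1$ take $u_t=\gamma$ and use Lemma
\ref{lem:fields}. Suppose that $u$ works for $m$, and put
\[
f_t=(t\partial_t-L_t^*)u_t,\qquad w_t=\int_0^tS_{s/t}f_s\,\frac{ds}s .
\]
The curve $f$ is continuous in $\cS$. By the uniform bound, $S_{s/t}f_s$ and
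$L_0^*S_{s/t}f_s$ are $O(s^{m/2})$, uniformly in $t\ge s$. Therefore
$w_t=O(t^{m/2})$, the curve $w$ is $C^1$, and differentiation under the
integral gives $(t\partial_t-L_0^*)w_t=f_t$. By Lemma \ref{lem:fields},
\[
(t\partial_t-L_t^*)(u_t-w_t)=(L_t^*-L_0^*)w_t=O(t^{(m+1)/2}).
\]
So $u-w$ works for $m+1$.
\end{proof}

The next lemma controls the propagation of the error. It makes no use of
$(H_1)$. For $0<s\le t$, let $P_{s,t}\phi(z)=\E\phi(\chi^{s,z}_t)$, where
$\chi^{s,z}$ solves \eqref{chi} starting from $z$ at time $s$.

\begin{lemma}\label{lem:energy}
Let $k\ge1$ be an integer and $\Lambda=(1-\Delta)^k$. There is
$K=K(k,n,d,\kappa,T)\ge0$ with the following property. If $u:(0,T]\to\cS$ is a
$C^1$ curve and $f_r=(r\partial_r-L_r^*)u_r$, then for
$\phi\in C_c^\infty(\R^N)$ and $0<s<t\le T$,
\begin{equation}\label{duhamel}
\big|\langle u_t,\phi\rangle-\langle u_s,P_{s,t}\phi\rangle\big|
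\le\|\Lambda^{-1}\phi\|\int_s^t\Big(\frac tr\Big)^K\|\Lambda f_r\|\,\frac{dr}r .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that the fields $V_i$ vanish outside a fixed ball. By $(F_2)$,
$v_r=P_{r,t}\phi$ is a $C^1$ curve in $\cS$ on $[s,t]$, and
$r\partial_rv_r=-L_rv_r$. Hence
$r\partial_r\langle u_r,v_r\rangle=\langle f_r,v_r\rangle
=\langle\Lambda f_r,\Lambda^{-1}v_r\rangle$, and it is enough to prove that
$w_r=\Lambda^{-1}v_r$ satisfies
\begin{equation}\label{growth}
\|w_r\|\le(t/r)^K\|w_t\| .
\end{equation}

For $V=V_i(r,\cdot)$ write
\[
\tilde V=\Lambda^{-1}V\Lambda=V+\Lambda^{-1}D,\qquad D=V\Lambda-\Lambda V .
\]
By Leibniz's rule, $D$ and $D^*$ are differential operators of order at most
$2k$, whose coefficients are linear combinations of derivatives of $V$ of
orders $1$ to $4k$. These are bounded by Lemma \ref{lem:fields}. So
$D^*\Lambda^{-1}$ is bounded on $L^2$, and so is its adjoint $\Lambda^{-1}D$.
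Since $V+V^*=-\operatorname{div}V$ is bounded too,
\[
|\langle\tilde Vh,w\rangle+\langle h,\tilde Vw\rangle|\le C\|h\|\,\|w\|,
\qquad h,w\in\cS .
\]
Taking $h=w$, and then $h=\tilde Vw$, we find
\[
\langle\tilde Vw,w\rangle\le C\|w\|^2,\qquad
\langle\tilde V^2w,w\rangle\le-\|\tilde Vw\|^2+C\|\tilde Vw\|\,\|w\|
\le C^2\|w\|^2 .
\]
Consequently, for a suitable $K$,
\[
-\frac r2\,\partial_r\|w_r\|^2=\langle\tilde V_0w_r,w_r\rangle
+\frac12\sum_{i=1}^d\langle\tilde V_i^2w_r,w_r\rangle\le K\|w_r\|^2 .
\]
Thus $r^{2K}\|w_r\|^2$ is nondecreasing, which gives \eqref{growth}. Apart from
$k,n,d$, the constant $K$ depends only on bounds for the derivatives of the
fields of orders $1$ to $4k$.

In general, take $\zeta\in C_c^\infty(\R^N)$ equal to $1$ on the unit ball and
apply this to the fields $\zeta(\ve z)V_i(r,z)$, $0<\ve\le1$. Since
$|V_i(r,z)|\le C(1+|z|)$, their derivatives of each positive order are bounded
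uniformly in $\ve$. So \eqref{duhamel} holds for the corresponding $P^\ve$ and
$f^\ve$, with $K$ independent of $\ve$. As $\ve\to0$,
$P^\ve_{s,t}\phi\to P_{s,t}\phi$ pointwise and boundedly, by $(F_1)$. The
functions $f_r^\ve-f_r$, $r\in[s,t]$, are bounded in $\cS$ and vanish for
$|z|<1/\ve$, so $\|\Lambda(f_r^\ve-f_r)\|\to0$ uniformly in $r$. Hence
\eqref{duhamel} passes to the limit.
\end{proof}

\begin{proposition}\label{prop:main}
For $t\in(0,T]$, $\chi_t$ has a $C^\infty$ density $p_{\chi_t}$, and for every
$\alpha$,
\[
\sup_z|\partial^\alpha p_{\chi_t}(z)-\partial^\alpha\gamma(z)|
\le C_\alpha\sqrt t .
\]
\end{proposition}

\begin{proof}
Fix $k$, take $K$ from Lemma \ref{lem:energy}, and then take $u$ from Lemma
\ref{lem:approx} with $m>2K$. We let $s\downarrow0$ in \eqref{duhamel}.
Starting $\chi$ from $z$ at time $s$ means starting $X$ from
$\theta_s+\cT_sz$, which tends to $\xi$. By $(F_1)$,
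$P_{s,t}\phi(z)\to\E\phi(\chi_t)$ for each $z$, boundedly. Since $u_s\to\gamma$
in $L^1$ and $\int\gamma=1$, we get
$\langle u_s,P_{s,t}\phi\rangle\to\E\phi(\chi_t)$. Therefore
\[
|\E\phi(\chi_t)-\langle u_t,\phi\rangle|
\le C\|\Lambda^{-1}\phi\|\int_0^t\Big(\frac tr\Big)^Kr^{m/2}\,\frac{dr}r
\le Ct^{m/2}\|\Lambda^{-1}\phi\| .
\]
As $\|\Lambda(u_t-\gamma)\|\le C\sqrt t$, it follows that
$|\E\phi(\chi_t)-\langle\gamma,\phi\rangle|\le C\sqrt t\,\|\Lambda^{-1}\phi\|$
for all $\phi\in C_c^\infty$. Since $k$ is arbitrary, the Sobolev embedding
$(F_4)$ concludes the proof.
\end{proof}

It remains to obtain decay in space. For $\delta,a\ge0$ put
$\psi_\delta(a)=\int_0^a(1+\delta b)^{-1}db$. Thus $\psi_0(a)=a$, and
$\psi_\delta(a)=\delta^{-1}\log(1+\delta a)$ for $\delta>0$.

\begin{lemma}\label{lem:tail}
For $t\in(0,T]$, $z\in\R^N$ and $\delta=\sqrt t$,
\[
\PR(|\chi_t-z|\le1)\le C\exp\big(-\psi_\delta(|z|)^2/C\big).
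\]
Under $(H_2')$ the same holds with $\delta=0$.
\end{lemma}

\begin{proof}
Fix $t$ and put $Z_s=\cT_t^{-1}(X_{ts}-\theta_{ts})$ for $s\in[0,1]$, so that
$Z_0=0$ and $Z_1=\chi_t$. In It\^o form, $dZ_s=b_s\,ds+a_s\,d\tilde W_s$, where
$\tilde W_s=t^{-1/2}W_{ts}$, $a_s=\bs(ts,X_{ts})$ and
\[
b_s=t\cT_t^{-1}\big(B(ts,\theta_{ts}+\cT_tZ_s)-B(ts,\theta_{ts})\big)
+\frac{\sqrt t}2\sum_{i=1}^d\big((J\bs^i)\bs^i\big)(ts,X_{ts}).
\]
In both cases $|a_s|\le C(1+\delta|Z_s|)$. By \eqref{blocks} and \eqref{chain},
$|b_s|\le C(1+|Z_s|)$.

The function $\ell(x)=(1+|x|^2)^{1/2}$ satisfies $|\nabla\ell|\le1$ and
$|\nabla^2\ell|\le C/\ell$. By It\^o's formula, for a large constant $c$ the
process $U_s=e^{-cs}\ell(Z_s)$ has nonpositive drift, and its quadratic
variation satisfies $d[U]_s\le C(1+\delta U_s)^2ds$. The function $\psi_\delta$
is increasing and concave, with $\psi_\delta'(U_s)=(1+\delta U_s)^{-1}$ and
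$\psi_\delta(U_0)\le1$. A second use of It\^o's formula gives
$\psi_\delta(U_1)\le1+I_1$, where $I$ is a continuous martingale with $I_0=0$
and $[I]_1\le C$.

If $|\chi_t-z|\le1$, then $|z|\le2e^cU_1$, and so by concavity
$\psi_\delta(|z|)\le2e^c(1+I_1)$. When $\psi_\delta(|z|)\ge4e^c$ this forces
$I_1\ge\psi_\delta(|z|)/(4e^c)$, and $(F_3)$ gives the claim. Otherwise the
claim holds trivially for $C$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Proposition \ref{prop:main}, $X_t=\theta_t+\cT_t\chi_t$ has a smooth
density, and
\begin{equation}\label{change}
\partial_y^\alpha p_t(\xi,y)=t^{-(g(\alpha)+n^2d)/2}\,
\partial^\alpha p_{\chi_t}(z),\qquad z=\cT_t^{-1}(y-\theta_t).
\end{equation}
Let $k=|\alpha|$, $\beta=\PR(|\chi_t-z|\le1)$ and $0<\ve\le1$. Let $\Pi$ be the
Taylor polynomial at $0$, of degree $N+2k-1$, of the function
$x\mapsto p_{\chi_t}(z+\ve x)$. By Proposition \ref{prop:main}, the two differ
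by at most $C\ve^{N+2k}$ on the unit ball. All norms on polynomials of bounded
degree are equivalent, so
\[
\ve^k|\partial^\alpha p_{\chi_t}(z)|=|\partial^\alpha\Pi(0)|
\le C\int_{|x|\le1}|\Pi(x)|\,dx\le C\big(\ve^{-N}\beta+\ve^{N+2k}\big).
\]
Choose $\ve^{N+k}=\sqrt\beta$, or let $\ve\to0$ if $\beta=0$. With Lemma
\ref{lem:tail} we obtain
\[
|\partial^\alpha p_{\chi_t}(z)|\le C\sqrt\beta
\le C\exp\big(-\psi_\delta(|z|)^2/C\big).
\]
By \eqref{change}, this is (ii) for $\delta=0$ and (iii) for $\delta=\sqrt t$.
Finally, $\psi_\delta$ decreases with $\delta$, so
$\psi_{\sqrt t}(|z|)\ge T^{-1/2}\log(1+\sqrt T|z|)$. The exponential in (iii)
therefore decays faster than any power of $|z|$, uniformly in $t$, and (i)
follows.
\end{proof}

\section{Short-time asymptotics}\label{sec:short}

The estimate needed here has already been proved.

\begin{proof}[Proof of Theorem \ref{thm:short}]
Inequality \eqref{rate} is Proposition \ref{prop:main} combined with
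\eqref{change}. Apply it with $|\alpha|=0,1,2$ at the points
$z=\cT_t^{-1}(y_t-\theta_t)$, which tend to $\bar y$. The three quantities in
the statement converge to $\gamma(\bar y)$, $\nabla\gamma(\bar y)$ and
$\nabla^2\gamma(\bar y)$. These are the stated limits, because
$\nabla\gamma(z)=-\gamma(z)\Sigma^{-1}z$.
\end{proof}

\appendix
\section{Standard tools}\label{app}

Besides It\^o's formula and the Fourier transform on $\cS$ and $L^2$, we used
four facts. None involves a non-degeneracy assumption. See \cite{Kunita,SV} for
the first two, \cite[Chapter IV]{RY} for the third and
\cite[Section 9.3]{Folland} for the last.

\begin{itemize}
\item[$(F_1)$] Suppose that the coefficients of an It\^o equation are
continuous, and are locally Lipschitz with linear growth in space, uniformly in
time. Then it has a unique solution $X^{s,x}$ from each starting point $(s,x)$.
This solution does not explode, and $X_t^{s,x}$ is continuous in probability in
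$(s,x)$. Changing the coefficients outside a ball does not change the solution
before it leaves the ball. (Under $(H_2)$ this applies to \eqref{system}, and
to \eqref{chi} away from $t=0$.)

\item[$(F_2)$] Suppose that the coefficients of an SDE are $C^\infty$ on
$[s,t]\times\R^N$ and vanish outside a fixed ball. Let $\mathcal A_r$ be its
generator and $\phi\in C_c^\infty(\R^N)$. Then $v(r,x)=\E\phi(X_t^{r,x})$ is
$C^\infty$ and solves the backward equation $\partial_rv+\mathcal A_rv=0$. Its
support in $x$ stays in a fixed compact set, since points outside the ball do
not move.

\item[$(F_3)$] If $I$ is a continuous local martingale with $I_0=0$ and
$[I]_1\le c$, then $\PR(I_1\ge a)\le e^{-a^2/(2c)}$ for $a\ge0$.

\item[$(F_4)$] If a distribution $\mu$ satisfies
$|\mu(\phi)|\le c\,\|(1-\Delta)^{-k}\phi\|$ for all
$\phi\in C_c^\infty(\R^N)$, then $\mu$ is a function in $H^{2k}(\R^N)$ with
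$\|(1-\Delta)^k\mu\|\le c$. For $|\alpha|<2k-N/2$, the derivative
$\partial^\alpha\mu$ is then continuous and bounded by $C_{k,N}\,c$.
\end{itemize}

\end{document}
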